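\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{qst}[thm]{Question}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\lk}{\mathrm{lk}}

\title[Domination by cyclic branched covers]{Domination of $3$-manifolds by cyclic branched covers of the $3$-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every integral homology $3$-sphere receives a degree one map from the double branched cover of a knot in $S^3$. A single knot with trivial Alexander polynomial works for all numbers of sheets at once, and this property characterizes homology spheres. We also show that every closed oriented $3$-manifold receives a degree two map from the $3$-fold cyclic branched cover of a link. In this statement neither the degree nor the number of sheets can be lowered.
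\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The $n$-fold cyclic branched cover $\Sigma_n(L)$ of an oriented link $L\subset S^3$ is one of the oldest sources of closed $3$-manifolds.
Alexander \cite{Ale20} showed that every closed oriented $3$-manifold is a branched cover of $S^3$, and Hilden \cite{Hil74} and Montesinos \cite{Mon74} proved that three sheets suffice.
Their covers are irregular, and they cannot be replaced by cyclic ones.
The $3$-torus is not a double branched cover of $S^3$ (Fox \cite{Fox72}), nor a cyclic branched cover with any number of sheets (Hirsch and Neumann \cite{HirNeu75}).
Myers \cite{Mye81} constructed homology spheres with no involutions, and these are not double branched covers either.

An oriented closed $3$-manifold $M$ \textit{dominates} $Y$ if there is a map $M\to Y$ of non-zero degree.
Several special classes of $3$-manifolds are known to dominate all others with degree one.
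This holds for hyperbolic surface bundles by Boileau and Wang \cite{BoiWan96}, and for the finite covers of any closed hyperbolic $3$-manifold by Liu and Sun \cite{LiuSun18}.
We consider the corresponding problem for cyclic branched covers, to which we know of no earlier answer.

\begin{qst}\label{qst:main}
Is every closed oriented $3$-manifold dominated by a cyclic branched cover of $S^3$?
If so, how small can the number of sheets and the degree be?
\end{qst}

For homology spheres, both numbers can be as small as possible.

\begin{thm}\label{mainthm:hs}
For a closed, connected, oriented $3$-manifold $Y$, the following are equivalent.
\begin{enumerate}
\item $Y$ is an integral homology sphere.
\item There is a knot $K\subset S^3$ such that, for every $n\geq2$, there is a degree one map $\Sigma_n(K)\to Y$.
\end{enumerate}
In this case $K$ can be chosen with Alexander polynomial $1$, so that each $\Sigma_n(K)$ is again a homology sphere.
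\end{thm}

The knot is obtained from an unknot in $Y$ by a surgery which turns $Y$ into $S^3$.
Each surgery curve is a product of commutators, and we arrange that the two entries of each commutator lift to different sheets of the cover.
The freedom to move surgery curves across a knot is the same one that underlies the description of the quotients of knot groups by Gonz\'alez-Acu\~na \cite{Gon75} and Johnson \cite{Joh80}.
Here we have to control the fundamental class as well as the group.

A degree one map is surjective on fundamental groups, so we obtain the next corollary.

\begin{cor}\label{maincor:classes}
Let $Y$ be a homology sphere, and let $K$ be as in Theorem~\ref{mainthm:hs}.
For any homomorphism from $\pi_1(Y)$ to a group $H$, there is a homomorphism $\pi_1(\Sigma_2(K))\to H$ with the same image which sends the fundamental class to the same element of $H_3(H;\ZZ)$.
\end{cor}

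For instance, the Chern--Simons invariants of flat $SU(2)$ connections on homology spheres all occur on double branched covers of knots with trivial Alexander polynomial.

Next we answer Question~\ref{qst:main} for arbitrary $3$-manifolds.
The result is a cyclic counterpart of the Hilden--Montesinos theorem.

\begin{thm}\label{mainthm:three}
Let $Y$ be a closed, connected, oriented $3$-manifold.
\begin{enumerate}
\item There are a link $L\subset S^3$ and a degree two map $\Sigma_3(L)\to Y$. The same holds with $3$ replaced by any positive multiple of $3$.
\item For every $n\geq3$, there are a link $L\subset S^3$ and a degree six map $\Sigma_n(L)\to Y$.
\end{enumerate}
On the other hand, no double branched cover of $S^3$ dominates $T^3$, and for odd $n$ every map $\Sigma_n(L)\to\RR P^3$ has even degree.
\end{thm}

Thus the $n$-fold cyclic branched covers dominate all closed oriented $3$-manifolds exactly when $n\geq3$, and the least degree which always suffices for $n=3$ is two.
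The proof uses a criterion which replaces $S^3$ by an arbitrary base (Proposition~\ref{prop:criterion}).
If the number of sheets may depend on $Y$, the same criterion often gives degree one.

\begin{thm}\label{mainthm:odd}
Let $Y$ be a closed, connected, oriented $3$-manifold such that $H_1(Y;\ZZ)$ has no $2$-torsion.
If $n$ is a multiple of $3$ and $n>b_1(Y)$, then there are a link $L\subset S^3$ and a degree one map $\Sigma_n(L)\to Y$.
\end{thm}

Two related problems are not settled here.
We do not know whether every homology sphere is smoothly homology cobordant to the double branched cover of a knot, and Theorem~\ref{mainthm:hs} does not imply this.
We also do not know whether degree one can always be attained, for a suitable even $n$, when $H_1(Y;\ZZ)$ has $2$-torsion.

\section{Preliminaries}\label{sec:prel}

\subsection{Notation and conventions}

All manifolds are smooth and oriented, and homology has integer coefficients unless others are displayed.
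We use the following conventions.
\begin{itemize}
\item $Y$ is a closed connected $3$-manifold with base point $y$, and $G:=\pi_1(Y,y)$. Paths are composed from left to right.
\item The degree of a map from a disconnected closed $3$-manifold to $Y$ is the sum of its degrees on the components.
\item $n$ is an integer with $n\geq2$. For a non-empty oriented link $L\subset S^3$, the cover $\Sigma_n(L)$ is defined by the homomorphism $H_1(S^3-L)\to\ZZ/n$ which sends every oriented meridian to $1$.
\item $D_n(Y)$ is the set of degrees of all maps $\Sigma_n(L)\to Y$, where $L$ ranges over non-empty oriented links.
\end{itemize}

The set $D_n(Y)$ is a subgroup of $\ZZ$.
Indeed, the cover of a connected sum of links is the connected sum of the covers, and the cover of the mirror image has the opposite orientation.

\subsection{Cyclic maps and their monodromy}

We need cyclic branched covers of other $3$-manifolds, together with maps to $Y$.

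\begin{defi}
An \textit{$n$-cyclic map} to $Y$ is a tuple $(B,L,\phi,f)$ of the following kind.
\begin{enumerate}
\item $B$ is a closed connected $3$-manifold, and $L\subset B$ is an oriented link, possibly empty.
\item $\phi:H_1(B-L)\to\ZZ/n$ is a homomorphism which sends every oriented meridian of $L$ to $1$.
\item $f:\widetilde B\to Y$ is a map, where $\widetilde B\to B$ is the $n$-fold branched cover defined by $\phi$.
\end{enumerate}
Its \textit{degree} is the degree of $f$.
Its \textit{trace} is the homomorphism $H_1(B-L)\to H_1(Y)$ which sends a cycle to the image under $f$ of its full preimage in $\widetilde B$.
\end{defi}

If $L$ is empty, then $\widetilde B$ may be disconnected.
In particular, $n$ maps $f_0,\ldots,f_{n-1}:B\to Y$ form an $n$-cyclic map with $L=\emptyset$ and $\phi=0$.
Its degree is $\sum_i\deg f_i$, and its trace is $\sum_i (f_i)_*$.

We write the wreath product of $G$ and $\ZZ/n$ as a group $W_n$ of monomial matrices, with rows and columns indexed by $\ZZ/n$.
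An element of $W_n$ has entries from $G$ in the positions $(i,i+s)$ for one fixed $s\in\ZZ/n$, and zeros elsewhere.
Let $\sigma\in W_n$ have the identity of $G$ in each position $(i,i+1)$.
Every element of $W_n$ has the form $u\sigma^s$ with $u$ diagonal.
Adding the homology classes of the entries defines a homomorphism
\[
\varepsilon:W_n\to H_1(Y).
\]

Let $(B,L,\phi,f)$ be an $n$-cyclic map.
Choose a ball $D\subset B-L$ and a base point $b$ in its interior.
Label the preimages $b_i$ of $b$ by $i\in\ZZ/n$, so that the lift $\gamma_i$ of a based loop $\gamma$ which starts at $b_i$ ends at $b_{i+\phi(\gamma)}$.
After a homotopy, $f$ sends the preimage of $D$ to $y$.
The \textit{monodromy} is the homomorphism
\[
\rho:\pi_1(B-L,b)\to W_n
\]
for which $\rho(\gamma)$ has the entry $[f\circ\gamma_i]$ in position $(i,i+\phi(\gamma))$.
It has the following two properties, both immediate from the definition.
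\begin{itemize}
\item $\varepsilon(\rho(\gamma))$ is the value of the trace on $\gamma$.
\item $\rho(\gamma)=1$ if and only if every lift of $\gamma$ is closed and has null-homotopic image in $Y$.
\end{itemize}

\subsection{Surgery}

By the theorem of Lickorish \cite{Lic62} and Wallace \cite{Wal60}, every closed connected $3$-manifold $B$ contains a framed link on which surgery gives $S^3$.
The next lemma applies such a surgery to a cyclic map.
It is an equivariant form of the null-homotopic surgery used in \cite{BoiWan96}.

\begin{lem}\label{lem:surgery}
Let $(B,L,\phi,f)$ be an $n$-cyclic map of degree $d$ with $L\neq\emptyset$.
Let $C\subset B-L$ be a framed link such that surgery on $B$ along $C$ gives $S^3$, and let $L'\subset S^3$ be the image of $L$.
If every component of $C$ has trivial monodromy, then there is a map $\Sigma_n(L')\to Y$ of degree $d$.
\end{lem}

\begin{proof}
The cover $\widetilde B\to B$ is trivial over a tubular neighborhood of $C$.
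Let $\widetilde C$ be the preimage of $C$ with the lifted framing, and let $M$ be the result of surgery on $\widetilde B$ along $\widetilde C$.
Then $M$ is a $\ZZ/n$-cover of $S^3$ branched along $L'$.
Every oriented meridian of $L'$ is still sent to $1$, so $M=\Sigma_n(L')$.

The manifolds $\widetilde B$ and $M$ are the two ends of the cobordism obtained by attaching $2$-handles to $\widetilde B\times[0,1]$ along $\widetilde C\times\{1\}$.
The image of each attaching circle under $f$ is null-homotopic.
Hence $f$ extends over this cobordism, and the restriction of the extension to $M$ has degree $d$.
\end{proof}

We can change the monodromy of $C$ without changing the result of the surgery.

\begin{lem}\label{lem:move}
Let $C=C_1\cup\cdots\cup C_r\subset B-L$ be a framed link.
Suppose that $C_j$ represents the conjugacy class of $c_j\in\pi_1(B-L)$, and that $w_j\in\pi_1(B-L)$ has the same image as $c_j$ in $\pi_1(B)$.
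Then $C$ is isotopic in $B$ to a framed link in $B-L$ whose $j$-th component represents $w_j$ for every $j$.
\end{lem}

\begin{proof}
The element $c_j^{-1}w_j$ is a product of conjugates of meridians of $L$ and their inverses.
Push a finger of $C_j$ along an arc to $L$, avoiding the rest of $C$, and pass its tip through $L$.
This is an isotopy of $C$ in $B$.
By the choice of the arc and of the direction of the crossing, it multiplies $c_j$ by any prescribed conjugate of a meridian or its inverse.
Finitely many such isotopies give the required link.
\end{proof}

\section{Degree one maps to homology spheres}\label{sec:hs}

In this section we prove Theorem~\ref{mainthm:hs}.
Until the final proof, $Y$ is a homology sphere.

Choose a ball $D\subset Y$ around $y$ and an oriented unknot $U\subset D-\{y\}$.
Then
\[
\pi_1(Y-U)=G*\langle m\rangle,
\]
where $m$ is a meridian of $U$ inside $D$.
The $n$-fold cyclic cover of $Y$ branched along $U$ is a connected sum of $n$ copies of $Y$.
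It consists of $n$ copies of $Y-\mathrm{Int}\,D$, indexed by $\ZZ/n$, attached to the preimage of $D$.

Choose a map $h:Y\to Y$ which sends $D$ to $y$ and is homotopic to the identity relative to $y$.
Define $f_n$ on the cover to be $h$ on the copy with index $0$, and to be constantly $y$ elsewhere.
This gives an $n$-cyclic map of degree one with base $Y$ and branch set $U$.
Its monodromy $\rho_n$ satisfies
\begin{equation}\label{eq:rho}
\rho_n(g)=\diag(g,1,\ldots,1)\quad(g\in G),\qquad \rho_n(m)=\sigma.
\end{equation}

\begin{lem}\label{lem:commutator}
There is a framed link $C\subset Y-U$ with the following properties.
\begin{enumerate}
\item Surgery on $Y$ along $C$ gives $S^3$.
\item Every component of $C$ has linking number zero with $U$, and lies in the kernel of $\rho_n$ for every $n\geq2$.
\end{enumerate}
\end{lem}

\begin{proof}
Start with any framed link $C\subset Y-U$ which satisfies (1).
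The group $G$ is perfect, so the $j$-th component represents a product $\prod_k[a_{jk},b_{jk}]$ in $G$.
The element
\[
w_j:=\prod_k\,[a_{jk},\,m\,b_{jk}\,m^{-1}]\in G*\langle m\rangle
\]
has the same image in $G$.
By Lemma~\ref{lem:move}, we may assume that the $j$-th component represents $w_j$.
The exponent sum of $m$ in $w_j$ is zero, so its linking number with $U$ vanishes.

By \eqref{eq:rho}, we have
\[
\rho_n(a_{jk})=\diag(a_{jk},1,\ldots,1),\qquad
\rho_n(m\,b_{jk}\,m^{-1})=\diag(1,\ldots,1,b_{jk}).
\]
These two matrices commute because $n\geq2$.
Therefore $\rho_n(w_j)=1$.
\end{proof}

Next we arrange the Alexander polynomial.
We use the surgery description of the Alexander module (see \cite[Section~7.C]{Rol76}).

\begin{lem}\label{lem:alexander}
The link $C$ in Lemma~\ref{lem:commutator} can be chosen so that the image $K\subset S^3$ of $U$ has Alexander polynomial $1$.
\end{lem}

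\begin{proof}
Let $E$ be the exterior of $U$ in $Y$, and let $E_\infty$ be its infinite cyclic cover, with deck transformation $t$.
The space $E_\infty$ is a connected sum of $\RR\times D^2$ with infinitely many copies of $Y$, so it is acyclic.
Choose a lift $\widetilde C_i$ of each component $C_i$, and put
\[
\lambda_{ij}(t):=\sum_{s\in\ZZ}\lk(\widetilde C_i,t^s\widetilde C_j)\,t^s .
\]
Here $\lk(\widetilde C_i,\widetilde C_i)$ is defined by the framing.
The matrix $\lambda(t)$ presents the Alexander module of $K$, and $\lambda_{ji}(t)=\lambda_{ij}(t^{-1})$.
Moreover, $\lambda(1)$ is the linking matrix of $C$ in $Y$.
It is unimodular, since the surgery gives $S^3$.
Thus it suffices to modify $C$ so that $\lambda(t)=\lambda(1)$.

Fix indices $i$ and $j$, possibly equal, and an integer $s\neq0$.
Choose an arc from $C_i$ to $C_j$ which lifts to an arc from $\widetilde C_i$ to $\widetilde C_j$.
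Along two parallel bands following this arc, band sum $C_i$ with two parallel, oppositely oriented meridians of $C_j$.
The two clasps cancel, so this operation is an isotopy of $C$.
Now drag the first band across $U$ until its lift ends at $t^s\widetilde C_j$.
This is again an isotopy in $Y$, and we carry the framing along.
Hence property (1) of Lemma~\ref{lem:commutator} and the matrix $\lambda(1)$ are unchanged.
The meridians of $C_j$ are null-homotopic in $E$, so the homotopy classes of the components in $E$ are unchanged.
Thus property (2) is also preserved.

The new lift of $C_i$ is the band sum of $\widetilde C_i$ with a meridian of $t^s\widetilde C_j$ and an oppositely oriented meridian of $\widetilde C_j$.
If $i\neq j$, this adds $\pm(t^s-1)$ to $\lambda_{ij}$ and its conjugate to $\lambda_{ji}$.
If $i=j$, it adds $\pm(t^s+t^{-s}-2)$ to $\lambda_{ii}$, where the constant term is determined by the invariance of $\lambda_{ii}(1)$.
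Either sign can be chosen, and no other entry changes.

Every Laurent polynomial which vanishes at $t=1$ is an integral combination of the polynomials $t^s-1$.
If it is also symmetric, it is an integral combination of the polynomials $t^s+t^{-s}-2$.
Finitely many of the above operations therefore give $\lambda(t)=\lambda(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm:hs}]
Suppose that $Y$ is a homology sphere, and take $C$ and $K$ as in Lemma~\ref{lem:alexander}.
They do not depend on $n$.
For each $n\geq2$, Lemma~\ref{lem:surgery} applied to $f_n$ gives a degree one map $\Sigma_n(K)\to Y$.
The Alexander module of $K$ vanishes, so $\Sigma_n(K)$ is a homology sphere.

Conversely, suppose that (2) holds, and let $p$ be a prime.
For every knot $K$, we have $H_1(\Sigma_p(K);\ZZ/p)=0$ (see \cite{Gor78}).
A degree one map is surjective on homology, so $H_1(Y;\ZZ/p)=0$.
This holds for every $p$, and hence $H_1(Y)=0$.
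\end{proof}

\section{A criterion for domination}\label{sec:criterion}

If $G$ is not perfect, the surgery curves need not be products of commutators.
We show in this section that the trace is the only obstruction, once the branch set is allowed to have several components.

\begin{lem}\label{lem:kernel}
Every element of $\ker\varepsilon$ is a product of elements $u\sigma^{\pm1}u^{-1}$ with $u\in W_n$ diagonal.
\end{lem}

\begin{proof}
Every conjugate of $\sigma$ has the form $u\sigma u^{-1}$ with $u$ diagonal.
So these elements generate the normal closure $N$ of $\sigma$, and clearly $N\subset\ker\varepsilon$.

The diagonal subgroup of $W_n$ is the product of $n$ copies of $G$.
Conjugation by $\sigma$ permutes these copies cyclically, so they have the same image in $W_n/N$, and this image is all of $W_n/N$.
Since $n\geq2$ and different copies commute, $W_n/N$ is abelian.
Hence the inclusion of the first copy induces a surjection $H_1(Y)\to W_n/N$.
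Its composition with $\varepsilon$ is the identity of $H_1(Y)$.
It follows that $N=\ker\varepsilon$.
\end{proof}

The next lemma realizes each of these conjugates by a new component of the branch set.

\begin{lem}\label{lem:unknots}
Let $(B,L,\phi,f)$ be an $n$-cyclic map with monodromy $\rho$, and let $u_1,\ldots,u_r\in W_n$ be diagonal.
Let $U\subset D-\{b\}$ be an oriented $r$-component unlink, so that
\[
\pi_1(B-(L\cup U))=\pi_1(B-L)*\langle m_1,\ldots,m_r\rangle
\]
for meridians $m_k$ of $U$.
Then there is an $n$-cyclic map $(B,L\cup U,\phi',f')$ of the same degree, whose monodromy extends $\rho$ and sends $m_k$ to $u_k\sigma u_k^{-1}$.
\end{lem}

\begin{proof}
Extend $\phi$ by $\phi'(m_k)=1$.
Enclose the components of $U$ in disjoint balls $D_k\subset D-\{b\}$.
We take $m_k$ to be a loop in $D$ which avoids $D_l$ for $l\neq k$.
In the new cover, the $n$ lifts of $D_k$ are replaced by a single $3$-sphere with $n$ holes, which we denote by $P_k$.
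Its boundary spheres $S_{k,i}$ are indexed by $i\in\ZZ/n$, according to the lift of $D$ in which they lie.

Outside the $P_k$, put $f':=f$.
On a collar $S_{k,i}\times[0,1]$ of $S_{k,i}=S_{k,i}\times\{0\}$ in $P_k$, let $f'$ be the projection to $[0,1]$ followed by a smooth loop which represents the $i$-th entry $u_{k,i}$ of $u_k$.
Send the rest of $P_k$ to $y$.
This defines a continuous map, because $f$ is constantly $y$ over $D$.
The image of each $P_k$ is a union of loops, so the degree does not change.

The lift of $m_k$ which starts at $b_i$ enters $P_k$ through $S_{k,i}$ and leaves through $S_{k,i+1}$.
Its image represents $u_{k,i}u_{k,i+1}^{-1}$.
This is the $(i,i+1)$ entry of $u_k\sigma u_k^{-1}$.
The elements of $\pi_1(B-L)$ are represented by loops outside the $D_k$, so their monodromy is unchanged.
\end{proof}

\begin{prop}\label{prop:criterion}
An integer $d$ lies in $D_n(Y)$ if and only if there is an $n$-cyclic map to $Y$ with degree $d$ and zero trace.
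\end{prop}

\begin{proof}
Consider a map $\Sigma_n(L)\to Y$.
The preimage of a meridian of $L$ bounds a disk in $\Sigma_n(L)$, and the meridians generate $H_1(S^3-L)$.
So the trace vanishes.

Conversely, let $(B,L,\phi,f)$ have degree $d$ and zero trace.
Choose a framed link $C\subset B-(L\cup D)$ on which surgery gives $S^3$, and let $c_j\in\pi_1(B-L)$ represent its components.
The trace is zero, so $\rho(c_j)\in\ker\varepsilon$.
By Lemma~\ref{lem:kernel}, there are diagonal matrices $u_1,\ldots,u_r$ with $r\geq1$ such that each $\rho(c_j)^{-1}$ is a word in the elements $u_k\sigma u_k^{-1}$.

Apply Lemma~\ref{lem:unknots}, and let $v_j$ be the corresponding word in $m_1,\ldots,m_r$.
Then $c_jv_j$ has trivial monodromy, and it has the same image as $c_j$ in $\pi_1(B)$.
By Lemma~\ref{lem:move}, we can isotope $C$ in $B$ so that its components represent the elements $c_jv_j$.
The branch set $L\cup U$ is non-empty, so Lemma~\ref{lem:surgery} gives $d\in D_n(Y)$.
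\end{proof}

\section{Cyclic covers with three or more sheets}\label{sec:three}

We first prove the lower bounds in Theorem~\ref{mainthm:three}.
Part (1) of the following lemma is the classical cup product obstruction (compare \cite{Fox72} and \cite{HirNeu75}).

\begin{lem}\label{lem:lower}
The following hold.
\begin{enumerate}
\item $D_2(T^3)=0$.
\item If $n$ is odd, then $D_n(\RR P^3)\subset2\ZZ$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $M=\Sigma_n(L)$, and let $\tau$ generate the deck group.
The endomorphism $1+\tau_*+\cdots+\tau_*^{n-1}$ of $H_1(M)$ factors through $H_1(S^3)=0$.
Hence, for any coefficient ring $R$,
\begin{equation}\label{eq:norm}
x+\tau^*x+\cdots+(\tau^*)^{n-1}x=0\qquad\text{for all }x\in H^1(M;R).
\end{equation}

(1) For $n=2$, the involution $\tau$ acts by $-1$ on $H^1(M;\QQ)$ and preserves the orientation.
So every product of three classes in $H^1(M;\QQ)$ vanishes.
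The generator of $H^3(T^3;\QQ)$ is a product of three classes of degree one, and hence every map $M\to T^3$ has degree zero.

(2) For $x\in H^1(M;\ZZ/2)$, put $q(x):=\langle x^3,[M]\rangle$.
We have
\[
(x+x')^3=x^3+x'^3+\mathrm{Sq}^1(xx').
\]
The last term vanishes because $M$ is orientable.
Thus $q$ is additive, and it is invariant under $\tau^*$.
By \eqref{eq:norm}, we get $n\,q(x)=0$, and so $q=0$ when $n$ is odd.
The generator of $H^3(\RR P^3;\ZZ/2)$ is the cube of a class of degree one.
Therefore every map $M\to\RR P^3$ has even degree.
\end{proof}

To obtain cyclic maps with zero trace, we use the following theorem.

\begin{thm}[Hilden \cite{Hil74}, Montesinos \cite{Mon74}]\label{thm:HM}
Every closed, connected, oriented $3$-manifold is a $3$-fold cover of $S^3$ branched along a knot, such that a meridian of the knot permutes the three sheets by a transposition.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{mainthm:three}]
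Let $p:Y\to S^3$ be a cover as in Theorem~\ref{thm:HM}, with branch knot $J$.
Orient $S^3$ so that $p$ has degree $3$.
Consider the space of triples $(y_0,y_1,y_2)$ which enumerate a fiber of $p$ over a point of $S^3-J$.
It is a regular cover of $S^3-J$ whose group is the symmetric group $S_3$.
It is connected, because a transitive subgroup of $S_3$ which contains a transposition is all of $S_3$.
Let $M$ be its completion to a branched cover of $S^3$.
The three coordinates extend to maps $f_0,f_1,f_2:M\to Y$, each of degree two.

A stabilizer of the $S_3$-action on $M$ has order at most two.
Hence the subgroup $\ZZ/3$ of cyclic permutations acts freely.
Put $B:=M/(\ZZ/3)$.
The unbranched cover $M\to B$ and the map $f_0$ form a $3$-cyclic map of degree two.

We compute its trace.
Let $\gamma$ be a loop in $B$ which avoids the preimage of $J$, and let $\bar\gamma$ be its image in $S^3$.
A fiber of $M\to B$ over a point of $\gamma$ consists of the three cyclic permutations of one triple.
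So $f_0$ sends this fiber bijectively onto a fiber of $p$.
It follows that the trace of $\gamma$ is represented by the full preimage of $\bar\gamma$ under $p$.
The loop $\bar\gamma$ bounds a $2$-chain in $S^3$, and its preimage bounds the preimage of this chain.
Thus the trace is zero, and $2\in D_3(Y)$ by Proposition~\ref{prop:criterion}.

Suppose that $3$ divides $n$.
The inclusion $\ZZ/3\subset\ZZ/n$ defines an $n$-fold cover of $B$ which consists of $n/3$ copies of $M$.
Use $f_0$ on one copy and constant maps on the others.
The degree and the trace are unchanged, so $2\in D_n(Y)$.
This proves (1).

For (2), take $M$ as the base, together with $f_0$, $f_1$, $f_2$, and $n-3$ constant maps.
The degree is six.
For a loop in $M$ which avoids the preimage of $J$, its images under $f_0$, $f_1$, and $f_2$ together form the full preimage of a loop in $S^3$.
So the trace is again zero, and $6\in D_n(Y)$.
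The remaining assertions are Lemma~\ref{lem:lower}.
\end{proof}

With more sheets, the free part of the trace can be cancelled by maps to circles.

\begin{lem}\label{lem:torsion}
Let $T$ be the torsion subgroup of $H_1(Y)$.
If $n>b_1(Y)$, then $|T|\in D_n(Y)$.
\end{lem}

\begin{proof}
Put $r:=b_1(Y)$, and choose a splitting $H_1(Y)=\ZZ e_1\oplus\cdots\oplus\ZZ e_r\oplus T$.
Let $g_0:B\to Y$ be the cover corresponding to the kernel of $G\to T$.
It has degree $|T|$, and
\[
(g_0)_*(x)=\sum_{j=1}^r\alpha_j(x)\,e_j\qquad(x\in H_1(B))
\]
for some classes $\alpha_j\in H^1(B)$.
For $1\leq j\leq r$, let $g_j:B\to S^1\to Y$ be the composition of a map which represents $-\alpha_j$ with a loop which represents $e_j$.
For $r<j<n$, let $g_j$ be constant.
Then $g_0,\ldots,g_{n-1}$ form an $n$-cyclic map with degree $|T|$ and zero trace, and Proposition~\ref{prop:criterion} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm:odd}]
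By Theorem~\ref{mainthm:three} and Lemma~\ref{lem:torsion}, the group $D_n(Y)$ contains both $2$ and the odd number $|T|$.
Hence it contains $1$.
\end{proof}

\begin{rem}
The case $n=2$ of Lemma~\ref{lem:torsion} shows that every closed oriented $3$-manifold with $b_1\leq1$ is dominated by a double branched cover of $S^3$.
The degree can be taken to be one when $H_1(Y)\cong\ZZ$.
By Lemma~\ref{lem:lower}, the hypothesis on $2$-torsion in Theorem~\ref{mainthm:odd} cannot be removed when $n$ is odd.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Ale20}
J.~W. Alexander, \textit{Note on Riemann spaces}, Bull. Amer. Math. Soc. \textbf{26} (1920), 370--372.

\bibitem{BoiWan96}
M. Boileau and S. Wang, \textit{Non-zero degree maps and surface bundles over $S^1$}, J. Differential Geom. \textbf{43} (1996), 789--806.

\bibitem{Fox72}
R.~H. Fox, \textit{A note on branched cyclic coverings of spheres}, Rev. Mat. Hisp.-Amer. (4) \textbf{32} (1972), 158--166.

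\bibitem{Gon75}
F. Gonz\'alez-Acu\~na, \textit{Homomorphs of knot groups}, Ann. of Math. (2) \textbf{102} (1975), 373--377.

\bibitem{Gor78}
C.~McA. Gordon, \textit{Some aspects of classical knot theory}, Knot theory (Plans-sur-Bex, 1977), Lecture Notes in Math. \textbf{685}, Springer, 1978, 1--60.

\bibitem{Hil74}
H.~M. Hilden, \textit{Every closed orientable $3$-manifold is a $3$-fold branched covering space of $S^3$}, Bull. Amer. Math. Soc. \textbf{80} (1974), 1243--1244.

\bibitem{HirNeu75}
U. Hirsch and W.~D. Neumann, \textit{On cyclic branched coverings of spheres}, Math. Ann. \textbf{215} (1975), 289--291.

\bibitem{Joh80}
D. Johnson, \textit{Homomorphs of knot groups}, Proc. Amer. Math. Soc. \textbf{78} (1980), 135--138.

\bibitem{Lic62}
W.~B.~R. Lickorish, \textit{A representation of orientable combinatorial $3$-manifolds}, Ann. of Math. (2) \textbf{76} (1962), 531--540.

\bibitem{LiuSun18}
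Y. Liu and H. Sun, \textit{Virtual $1$-domination of $3$-manifolds}, Compos. Math. \textbf{154} (2018), 621--639.

\bibitem{Mon74}
J.~M. Montesinos, \textit{A representation of closed, orientable $3$-manifolds as $3$-fold branched coverings of $S^3$}, Bull. Amer. Math. Soc. \textbf{80} (1974), 845--846.

\bibitem{Mye81}
R. Myers, \textit{Homology $3$-spheres which admit no PL involutions}, Pacific J. Math. \textbf{94} (1981), 379--384.

\bibitem{Rol76}
D. Rolfsen, \textit{Knots and links}, Publish or Perish, Berkeley, 1976.

\bibitem{Wal60}
A.~H. Wallace, \textit{Modifications and cobounding manifolds}, Canad. J. Math. \textbf{12} (1960), 503--528.

\end{thebibliography}

\end{document}
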